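\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\Pt}{\Pi_T}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Zero dispersion for the Hunter--Saxton equation]{The zero-dispersion limit of the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit $\eps\to0$ in $(u_t+uu_x)_x+\eps u_{xxxx}=\frac12u_x^2$. In 1995 Hunter and Zheng found numerically that, after the blow-up of $u_x$, this limit selects a different weak solution than vanishing viscosity does. We prove that the limit is the conservative solution, globally in time, for all piecewise linear and piecewise convex Lipschitz data with compactly supported slope, and for a dense $G_\delta$ set of data in a weighted energy space. The convergence is strong in the energy norm at all but countably many times. The proof combines an invariant region for the weak limit with a one-sided form of the conservation of the Hamiltonian. An explicit example shows that the limiting system loses uniqueness for concave data.
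\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the behavior as $\eps\downarrow0$ of the solutions of
\begin{equation}\label{eq:disp}
 u_t+uu_x+\eps u_{xxx}=\frac12\int_{-\infty}^x u_x^2\,dy,
 \qquad u(x,0)=u_0(x),
\end{equation}
on $\Pt=\R\times(0,T)$, with $T>0$ arbitrary.

For $\eps=0$, differentiation in $x$ gives the Hunter--Saxton equation
\begin{equation}\label{eq:HS}
 (u_t+uu_x)_x=\tfrac12u_x^2 .
\end{equation}
It was derived in \cite{HS} for weakly nonlinear, unidirectional solutions of the variational wave equation $u_{tt}-c(u)(c(u)u_x)_x=0$ of nematic liquid crystals. Along characteristics the slope $v=u_x$ obeys $\dot v=-v^2/2$, so every negative slope blows up in finite time. The energy carried by a characteristic may then be discarded or retained, which leads to dissipative and conservative solutions, respectively. Both classes are well understood, see \cite{HZ1,ZZ,BC,BHR,Daf,GH}.

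The equation does not decide between the two continuations, and one would like a regularization to do so. Hunter and Zheng \cite{HZ2} examined viscosity and dispersion for the simplest data that produce blow-up, a single linear ramp. They proved that vanishing viscosity selects the dissipative solution. For vanishing dispersion they presented computations, which point to the conservative solution instead.

The dissipative half of this picture has since been completed. Vanishing viscosity for general data is treated in \cite{LZ}, and upwind schemes in \cite{HKR1}. Conservative solutions have been obtained as limits of approximations that move the energy along characteristics by design, see, e.g., \cite{GNS}. To our knowledge the zero-dispersion limit has not been identified beyond the blow-up time, even for the ramp. There are reasons to be cautious: for the Korteweg--de Vries equation the corresponding limit is not a weak solution at all \cite{LL}. Here we prove what the computations in \cite{HZ2} indicated, for the ramp, for a dense class of data containing it, and for generic data.

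\medskip
Let us make this precise. We take initial data in the Hilbert space
\[
 \En=\Big\{u_0(x)=\int_{-\infty}^x v_0\,dy\ :\
 \norm{u_0}_{\En}^2=\int_\R v_0^2\cosh x\,dx<\infty\Big\}.
\]
We write $F_0(x)=\int_{-\infty}^xv_0^2\,dy$ and $E=F_0(\infty)$, and we call $u_0$ \emph{smooth} if $v_0\in C_0^\infty(\R)$.

\begin{definition}\label{def:cons}
The conservative solution $\bar u$ of \eqref{eq:HS} is given by
\begin{equation}\label{eq:cons}
 \bar X(\xi,t)=\xi+tu_0(\xi)+\tfrac14t^2F_0(\xi),\qquad
 \bar u(\bar X(\xi,t),t)=\bar X_t(\xi,t).
\end{equation}
\end{definition}

Since $\bar X_\xi=(1+tv_0/2)^2$ and $\bar X_{t\xi}=v_0(1+tv_0/2)$, this defines a continuous function, and
\begin{equation}\label{eq:slope}
 \bar u_x(\bar X,t)=\frac{v_0}{1+tv_0/2},\qquad
 \int_\R\bar u_x^2\,dx=\int_{\{v_0\ne-2/t\}}v_0^2\,d\xi .
\end{equation}
We call $t$ a \emph{collapse time} if $\{v_0=-2/t\}$ has positive measure. There are at most countably many, and at all other times the energy equals $E$.

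\begin{definition}\label{def:G}
The set $\Gd$ consists of those $u_0\in\En$ with the following property. Whenever $\eps_n\downarrow0$ and $u_{0,n}$ are smooth data with $u_{0,n}\to u_0$ in $\En$, the corresponding solutions $u_n$ of \eqref{eq:disp} converge to $\bar u$ uniformly on compact subsets of $\R\times[0,\infty)$.
\end{definition}

No relation between $\eps_n$ and the smoothing of the data is imposed. For this reason the definition also covers solutions that start from $u_0$ itself, see Remark~\ref{rem:rough}.

Our main result, Theorem~\ref{thm:main}, reads as follows. \emph{The set $\Gd$ contains every $u_0$ whose slope is compactly supported, is bounded below, and has $\min(v_0,0)$ piecewise nondecreasing. Moreover, $\Gd$ is a dense $G_\delta$ subset of $\En$. For $u_0\in\Gd$ the slopes converge strongly in $L^2(\R)$ except at collapse times.}

\medskip
The strategy is that of Holden, Karlsen and Risebro \cite{HKR2} for the variational wave equation, which in turn builds on the work of Zhang and Zheng, cf.\ \cite{ZZ}. One passes to weak limits, records the lack of strong convergence in a defect, and removes the defect by renormalized identities. A one-sided bound on the derivatives, that is, an invariant region, gives the identities a sign. In \cite{HKR2} the invariant region is a property of the upwind approximations. Dispersion destroys it. It reappears, however, in the weak limit, because the defect pushes the slope upward (Lemma~\ref{lem:invariant}).

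Dispersion also creates a second defect, the limit $\nu$ of $\eps u_{xx}^2$. This is a flux that moves energy to the left, across the characteristics. Renormalization shows that $\nu=0$ before the first blow-up (Lemma~\ref{lem:initial}), but it gives no information once energy has concentrated. The new ingredient is that the Hamiltonian density $\eps u_{xx}^2-uu_x^2$ yields, formally,
\begin{equation}\label{eq:formal}
 \frac{d}{dt}\int\test\,d\nu\le\int(\test_t+u\test_x-3u_x\test)\,d\nu
 \qquad\text{if $\test\ge0$ and $\test_x\ge0$.}
\end{equation}
Thus $\nu$ can grow only where the slope is negative, whether or not energy has concentrated. A version of \eqref{eq:formal} with one-sided mollifiers (Lemma~\ref{lem:ham}) needs a lower bound on the slope only to the \emph{left} of the support of $\nu$. For convex data the blow-up travels to the right, and this is the bound that the invariant region provides.

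We also use Kato's local smoothing estimate \cite{Kato} and Dafermos's analysis of characteristics \cite{Daf}. The selection of characteristics as level curves of an energy variable follows \cite{BCZ,GH}. The step from dense to generic data is the category argument of Orlicz \cite{Orlicz}.

We do not prove that $\Gd=\En$, and we doubt that it is true. In particular, no $C^1$ datum that leads to blow-up belongs to the explicit class above. In Section~\ref{sec:examples} we give a concave ramp for which the limiting system has a second solution, with $\nu\neq0$.

\section{The dispersive approximation}\label{sec:approx}

The explicit class of data is the following.

\begin{hypothesis}\label{hyp:main}
The function $u_0\in\En$ has a slope $v_0$ that is compactly supported and bounded below. The line can be divided into finitely many intervals, on each of which $\min(v_0,0)$ is nondecreasing.
\end{hypothesis}

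Among Lipschitz functions in $\En$ with compactly supported slope, this includes all those that are piecewise linear, piecewise convex, or nondecreasing.

For a solution of \eqref{eq:disp} we set
\[
 v=u_x,\qquad F=\int_{-\infty}^xv^2\,dy,\qquad \nu=\eps v_x^2,\qquad D=\nu-uv^2 .
\]

\begin{lemma}\label{lem:ident}
If $u$ is a bounded solution of \eqref{eq:disp} with $v$ in every Sobolev space $H^s(\R)$, then
\begin{gather}
 F_t+uF_x+\eps F_{xxx}=3\nu,\label{eq:Feq}\\
 D_t+\big(4u\nu-u^2v^2+\tfrac14F^2\big)_x+\eps D_{xxx}+2\eps(v^3)_{xx}
 =3\eps^2(v_{xx}^2)_x .\label{eq:Deq}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:veq}
 v_t+uv_x+\tfrac12v^2+\eps v_{xxx}=0 .
\end{equation}
Multiply by $2v$, use $2vv_{xxx}=(v^2)_{xxx}-3(v_x^2)_x$, and integrate from $-\infty$. This gives \eqref{eq:Feq}. Differentiating \eqref{eq:veq} and multiplying by $2\eps v_x$ gives
\[
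 \nu_t+(u\nu)_x+\eps\nu_{xxx}=3\eps^2(v_{xx}^2)_x-3v\nu .
\]
Next, add $v^2$ times \eqref{eq:disp} to $u$ times the $x$-derivative of \eqref{eq:Feq}. Using $u(v^2)_{xx}=(uv^2)_{xx}-5v^2v_x$ we find
\[
 (uv^2)_t+\big(u^2v^2-\tfrac14F^2-3u\nu\big)_x+\eps(uv^2)_{xxx}-2\eps(v^3)_{xx}=-3v\nu .
\]
The difference of the last two identities is \eqref{eq:Deq}.
\end{proof}

Fix a nonnegative $\rho\in C_0^\infty((0,1))$ with integral one, and put
\[
 f^\eta(x)=\int\rho(y)f(x-\eta y)\,dy,\qquad \eta\neq0 .
\]
For $\eta>0$ this averages $f$ to the left of $x$, and for $\eta<0$ to the right. If $v=u_x\in L^2(\R)$, the commutator $r_\eta=(uv)^\eta-uv^\eta$ satisfies, by Cauchy--Schwarz,
\begin{equation}\label{eq:comm}
 \abs{r_\eta(x)}\le\norm{\rho}_\infty\int_{\abs{z-x}<\abs\eta}v^2\,dz .
\end{equation}

\begin{lemma}\label{lem:global}
For smooth $u_0$ and $0<\eps\le1$, problem \eqref{eq:disp} has a unique solution with $u\in C([0,\infty);L^\infty)$ and $v\in C([0,\infty);H^s)$ for all $s$. Its energy $\int v^2\,dx$ is constant, and
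\begin{equation}\label{eq:apriori}
 \sup_{t\le T}\Big(\norm{u(t)}_\infty+\int_\R e^xv^2\,dx\Big)
 +\iint_{\Pt}e^x\nu\,dx\,dt\le C,
\end{equation}
where $C$ depends only on $T$ and on a bound for $\norm{u_0}_\En$.
\end{lemma}

\begin{proof}
The map $u\mapsto F$ is locally Lipschitz on the space $\{u\in L^\infty:u_x\in H^s\}$ for $s\ge1$. Local existence and uniqueness therefore follow from the energy method, as for the Korteweg--de Vries equation with bounded data \cite{Kato,Gallo}. Since \eqref{eq:veq} gives $\frac{d}{dt}\norm{v}_{H^s}^2\le C_s\norm{v}_\infty\norm{v}_{H^s}^2$ for integer $s$, the solution persists as long as $u$ and $v$ are bounded.

Conservation of energy follows from \eqref{eq:Feq}. With $\eta=1$ we have
\[
 u^\eta_t+uu^\eta_x=\tfrac12F^\eta-r_\eta-\eps(v_{xx})^\eta,
\]
and the right-hand side is bounded by $C(E+\sqrt E)$. Integrating along the curves $\dot x=u$ and using $\abs{u-u^\eta}\le\sqrt E$, we obtain the bound on $u$. By \eqref{eq:Deq}, $\frac{d}{dt}\int D\,dx=-E^2/4$. Hence, for fixed $\eps$, $\norm{v}_{H^1}$ is bounded on bounded time intervals, and the solution is global.

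Finally, let $\psi=e^x/(1+e^x/k)$, so that $\abs{\psi'''}\le\psi'\le\psi$. By \eqref{eq:Feq},
\[
 \frac{d}{dt}\int\psi v^2\,dx+3\int\psi'\nu\,dx
 =\int(u\psi'+\eps\psi''')v^2\,dx\le C\int\psi v^2\,dx .
\]
Apply Gronwall's inequality and let $k\to\infty$.
\end{proof}

We next describe the possible limits. A \emph{monotone test function} is a function $\test\in C^1(\Pt)$ with $\test\ge0$ and $\test_x\ge0$ that vanishes for $t$ near $0$ and $T$, vanishes for $x\le-R$, and is independent of $x$ for $x\ge R$, for some $R$.

\begin{definition}\label{def:relaxed}
A \emph{relaxed solution} with data $u_0\in\En$ is a triple $(u,F,\nu)$ with the following properties.
\begin{enumerate}
\item The function $u$ is bounded and continuous on $\R\times[0,T]$, $u(\cdot,0)=u_0$, and $v=u_x\in L^\infty(0,T;L^2(\R))$.
\item For a.e.\ $t$, the function $F(\cdot,t)$ is nonnegative and nondecreasing, $F(\infty,t)=E$, and the measure $\mu(t)=F_x(\cdot,t)$ satisfies $\mu(t)\ge v^2\,dx$.
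\item The measure $\nu\ge0$ on $\Pt$ is finite on $(R,\infty)\times(0,T)$ for every $R\in\R$, and in the sense of distributions
\begin{equation}\label{eq:limit}
 u_t+uv=\tfrac12F,\qquad F_t+u\mu=3\nu .
\end{equation}
\item For every monotone test function $\test$,
\begin{equation}\label{eq:hamineq}
 \iint(\test_t+4u\test_x)\,d\nu\ge
 \iint(u\test_t+u^2\test_x)\,d\mu\,dt+\frac14\iint\test_x(E^2-F^2)\,dx\,dt .
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compact}
Let $\eps_n\downarrow0$, and let $u_{0,n}$ be smooth data with $u_{0,n}\to u_0$ in $\En$. Along a subsequence, $u_n\to u$ uniformly on compact subsets of $\R\times[0,T]$, $F_n\to F$ in $L^1_\loc$, and $\nu_n\to\nu$ weakly as measures on $\Pt$, where $(u,F,\nu)$ is a relaxed solution.
\end{lemma}

\begin{proof}
The $u_n$ are bounded and uniformly $\frac12$-H\"older continuous in $x$, and $\partial_tu_n$ is bounded in $L^\infty(0,T;H^{-2}_\loc)$. They are therefore equicontinuous.

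The $F_n$ are bounded and monotone in $x$. By \eqref{eq:Feq} and \eqref{eq:apriori}, $\partial_tF_n$ is bounded in $L^1(0,T;H^{-3}_\loc)$. Recall from \cite{Simon} that if $X\Subset B\subset Y$ and $p<\infty$, then a bounded set in $L^p(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Y)$ is precompact in $L^p(0,T;B)$. Thus a subsequence of $F_n$ converges in $L^1_\loc$, and then $v_n^2\to\mu$ weakly as measures. By \eqref{eq:apriori} we may assume that $\nu_n\to\nu$, and no mass of $v_n^2$ or $\nu_n$ escapes to $x=+\infty$. Properties (1)--(3) follow.

It suffices to prove (4) for smooth $\test$. Multiply \eqref{eq:Deq} by $\test$ and integrate by parts, writing $(F_n^2)_x=(F_n^2-E_n^2)_x$, where $E_n$ is the energy of $u_n$. The right-hand side of \eqref{eq:Deq} contributes a term of favorable sign, since $\test_x\ge0$. The term $\eps_n\iint\test_{xxx}D_n$ tends to zero by \eqref{eq:apriori}. On a bounded interval $I$ we have $\norm{v_n}_{L^\infty(I)}\le C(1+\norm{\partial_xv_n}_{L^2(I)}^{1/2})$, so that
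\[
 \eps_n\int_I\abs{v_n}^3dx\le C\eps_n^{3/4}\Big(1+\int_I\nu_n\,dx\Big).
\]
Hence $\eps_n\iint\test_{xx}v_n^3\to0$ as well. The remaining terms converge to those in \eqref{eq:hamineq}.
\end{proof}

\section{Convergence analysis}\label{sec:converg}

Throughout this section $(u,F,\nu)$ is a relaxed solution. Our aim is to show that $\nu=0$ and $u=\bar u$ under Hypothesis~\ref{hyp:main}.

By \eqref{eq:limit}, $F$ has locally bounded variation. We choose the representative that is right-continuous in $t$ with values in $L^1_\loc(\R)$. Then $0\le F\le E$ and $\mu(t)\ge v^2\,dx$ for every $t\in(0,T)$. In particular $\norm{v(t)}_2^2\le E$, so $v(t)\to v_0$ strongly in $L^2$ as $t\to0$. Consequently the defect $\delta=\mu-v^2\,dx\ge0$ and the function $F$ satisfy
\begin{equation}\label{eq:init}
 \delta(t)(\R)\to0,\qquad F(\cdot,t)\to F_0\ \text{ uniformly},\qquad\text{as $t\to0$.}
\end{equation}

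A \emph{characteristic} is a $C^1$ solution of $\dot X=u(X,t)$. Characteristics need not be unique. From each point there is a rightmost one forward in time and a rightmost one backward in time, and these depend monotonically on the point.

\begin{lemma}\label{lem:char}
Along a characteristic, $\dot X$ is Lipschitz continuous. For a.e.\ $t$, the measure $\mu(t)$ has no atom at $X(t)$, and $\ddot X=\frac12F(X,t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit},
\begin{equation}\label{eq:moll}
 u^\eta_t+uu^\eta_x=\tfrac12F^\eta-r_\eta .
\end{equation}
By \eqref{eq:comm}, $r_\eta$ is bounded, and for each $t$ it tends to zero uniformly in $x$. Integrate \eqref{eq:moll} along $X$. Letting $\eta\downarrow0$ gives $\ddot X=\frac12F(X-,t)$ a.e., and letting $\eta\uparrow0$ gives $\ddot X=\frac12F(X+,t)$ a.e.
\end{proof}

The next lemma is the invariant region. For $M\ge0$ and $M(t-t_0)<2$ we write
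\[
 M_t=\frac{M}{1-M(t-t_0)/2}.
\]

\begin{lemma}\label{lem:invariant}
Let $X_1\le X_2$ be characteristics on $[t_0,t]$, and let $d=X_2-X_1$.
\begin{enumerate}
\item If $\dot d(t)<0$, then $d(s)\ge d(t)>0$ for $t_0\le s\le t$.
\item If $d(t_0)>0$, $\dot d(t_0)\ge-Md(t_0)$ and $M(t-t_0)<2$, then $d(t)>0$ and $\dot d(t)\ge-M_td(t)$.
\item Suppose that $v(\cdot,t_0)\ge-M$ on an interval $J$, that $M(t-t_0)<2$, and that all backward characteristics from $I\times\{t\}$ arrive in $J\times\{t_0\}$, where $I$ is an interval. Then $v(\cdot,t)\ge-M_t$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $d>0$, Lemma~\ref{lem:char} and the Cauchy--Schwarz inequality give
\[
 \ddot d=\tfrac12\mu(t)\big((X_1,X_2)\big)\ge\frac12\int_{X_1}^{X_2}v^2\,dx\ge\frac{\dot d^2}{2d}.
\]
Thus $y=\sqrt d$ is convex where it is positive, and therefore on all of $[t_0,t]$. This implies (1). Under the assumptions of (2) we get $\dot y\ge-My(t_0)/2$ and $y(t)\ge y(t_0)(1-M(t-t_0)/2)$, which proves (2).

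For (3), take the rightmost backward characteristics from two points of $I$. Either $\dot d(t)\ge0$, or (1) shows that $d(t_0)>0$, and then (2) applies.
\end{proof}

With this bound, renormalization handles the time before the first blow-up.

\begin{lemma}\label{lem:initial}
If $v_0\ge-M$, then $\nu$ vanishes for $0<t<\min(T,2/M)$.
\end{lemma}

\begin{proof}
Fix $t_1<\min(T,2/M)$. By Lemma~\ref{lem:invariant} there is an $M'$ such that $v\ge-M'$ for $t\le t_1$. From \eqref{eq:limit},
\[
 v^\eta_t+(uv^\eta)_x=\tfrac12(v^2)^\eta+\tfrac12\delta^\eta-\partial_xr_\eta .
\]
Since $u\in L^\infty(0,T;H^1_\loc)$ and $v\in L^\infty(0,T;L^2)$, the commutator lemma \cite[Lemma II.1]{DL} gives $\partial_xr_\eta\to0$ in $L^1_\loc$.

Let $L>0$, and let $f(z)=z^2$ for $z\le L$ and $f(z)=2Lz-L^2$ for $z\ge L$. Then $-2M'\le f'(v^\eta)\le2L$. Multiplying by $f'(v^\eta)$ and letting $\eta\to0$, we obtain
\[
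 f(v)_t+(uf(v))_x\ge vf(v)-\tfrac12v^2f'(v)-M'\delta\ge-M'\delta .
\]
Let $L\to\infty$, and subtract the result from $\mu_t+(u\mu)_x=3\nu_x$. This gives
\[
 \delta_t+(u\delta)_x\le M'\delta+3\nu_x\qquad\text{for $0<t<t_1$.}
\]
Let $\chi=\chi(x-\norm{u}_\infty t)$ be smooth and nondecreasing, zero near $-\infty$ and constant near $+\infty$. Since $\delta$ and $\nu$ are finite on right half-strips, we may test with $\chi$. We find, in the sense of distributions in $t$,
\[
 \frac{d}{dt}\int\chi\,d\delta+3\int\chi'\,d\nu\le M'\int\chi\,d\delta .
\]
By \eqref{eq:init} and Gronwall's inequality, $\chi\delta=0$ and $\chi'\nu=0$ for $t<t_1$. Since $\chi$ is arbitrary, the lemma follows.
\end{proof}

Away from the support of $\nu$, the limit can be identified.

\begin{lemma}\label{lem:identify}
Assume that $\nu$ vanishes for all small $t>0$. If the arc $x=\bar X(\xi,t)$, $0<t<t_1$, does not meet $\supp\nu$, then it is a characteristic of $u$. In particular, $u=\bar u$ along it.
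\end{lemma}

\begin{proof}
Set $\Xi=x-tu+\frac14t^2F$. Then $\abs{\Xi-x}\le Ct$, and
\[
 \Xi_x\ge(1-tv/2)^2\ge0,\qquad \Xi_t+u\Xi_x=\tfrac34t^2\nu .
\]
Define $X(t)=\min\{x:\Xi(x+,t)\ge\xi\}$.

Let $Q$ be an open rectangle, disjoint from $\supp\nu$, on which $a<u<b$. In $Q$ the function $\Xi$ is continuous in $t$ with values in $L^1_\loc$, and
\[
 \Xi_t+a\Xi_x\le0\le\Xi_t+b\Xi_x .
\]
Hence $\Xi(x+,t)$ is nonincreasing along lines of speed $a$ and nondecreasing along lines of speed $b$. If $(X(s),s)\in Q$, it follows that
\begin{equation}\label{eq:cone}
 a(t-s)\le X(t)-X(s)\le b(t-s)
\end{equation}
for $t>s$, as long as the two lines from $(X(s),s)$ stay in $Q$. Since $u$ is continuous, $X$ is a characteristic as long as it stays outside $\supp\nu$.

For almost all such $t$, Lemma~\ref{lem:char} shows that $\Xi(\cdot,t)$ is continuous at $X(t)$. It then equals $\xi$ there, which means that
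\[
 X-t\dot X+\tfrac12t^2\ddot X=\xi .
\]
The solutions of this equation are $X=\xi+\alpha t+\beta t^2$. Letting $t\to0$ and using \eqref{eq:init}, we get $\alpha=u_0(\xi)$ and $4\beta=F_0(\xi)$. Thus $X=\bar X(\xi,\cdot)$ for small $t$.

Suppose that this holds on $(0,t_*)$ with $t_*<t_1$. Apply \eqref{eq:cone} in a rectangle around $(\bar X(\xi,t_*),t_*)$. It shows that $X$ remains outside $\supp\nu$ for some time beyond $t_*$, where it is then given by the same polynomial.
\end{proof}

We now prove the rigorous form of \eqref{eq:formal}.

\begin{lemma}\label{lem:ham}
Let $0<t_0<t_1<T$, and assume that $\nu$ vanishes for $t<t_0$. Let $Z$ be the rightmost forward characteristic from a point $(y,t_0)$, and set
\[
 \Omega=\{(x,t):t_0\le t<t_1,\ x>Z(t)\}.
\]
Suppose that there is an $M\ge0$ such that, for every $(x,t)\in\Omega\cap\supp\nu$, we have $v(\cdot,t)\ge-M$ a.e.\ on $(Z(t),x)$. Then $\nu(\Omega)=0$.
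\end{lemma}

\begin{proof}
Let $\test$ be a monotone test function and let $\eta>0$. We test $\mu_t+(u\mu)_x=3\nu_x$ with $\test u^\eta$. This is justified by mollification in $t$ and a cut-off at $x=+\infty$: the function $\partial_x(\test u^\eta)$ is bounded and continuous, and $\partial_t(\test u^\eta)$ is bounded and continuous in $x$, locally uniformly with respect to $t$. By \eqref{eq:moll},
\begin{equation}\label{eq:tested}
 \iint\Big((\test_t+u\test_x)u^\eta+\test\big(\tfrac12F^\eta-r_\eta\big)\Big)d\mu\,dt
 =3\iint(\test_xu^\eta+\test v^\eta)\,d\nu .
\end{equation}
As $\eta\downarrow0$, we have $u^\eta\to u$ uniformly, and the term with $r_\eta$ vanishes by \eqref{eq:comm} and dominated convergence. Since $F^\eta(x)\le F(x-)$,
\[
 \int\test F^\eta\,d\mu\le\frac12\int\test\,d(F^2)=\frac12\int\test_x(E^2-F^2)\,dx .
\]
Combining \eqref{eq:tested} with \eqref{eq:hamineq}, we arrive at
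\begin{equation}\label{eq:key}
 3\limsup_{\eta\downarrow0}\iint\test v^\eta\,d\nu\le\iint(\test_t+u\test_x)\,d\nu .
\end{equation}

For $\gamma>0$, let $Z_\gamma$ solve $\dot Z_\gamma=u(Z_\gamma,t)+\gamma$ on $[0,T]$, with $Z_\gamma(t_0)=y+\gamma$. On $[t_0,t_1]$ we have $Z_\gamma>Z$, and $Z_\gamma\to Z$ as $\gamma\to0$, because $Z$ is rightmost. Choose $\sigma\in(0,\gamma]$ with $\sigma E\le\gamma^2$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\sigma,\infty)$. Then
\[
 (\partial_t+u\partial_x)\chi(x-Z_\gamma(t))
 =\chi'\cdot\big(u(x,t)-u(Z_\gamma,t)-\gamma\big)\le0 .
\]
Take $\test=\theta(t)\chi(x-Z_\gamma(t))$ with $0\le\theta\in C_0^\infty((0,t_1))$. The average $v^\eta(x)$ involves only points to the left of $x$. So for small $\eta$ we have $v^\eta\ge-M$ on the support of $\test\nu$, and \eqref{eq:key} yields
\[
 \iint(\theta'+3M\theta)\chi\,d\nu\ge0 .
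\]
Choose $\theta$ such that $e^{(3M+1)t}\theta$ is nonincreasing on $[t_0/2,t_1)$. Then $\theta'+3M\theta\le-\theta$ there. Since $\nu$ vanishes for $t<t_0$, we get $\iint\theta\chi\,d\nu\le0$. Finally, let $\theta$ vary and let $\gamma\to0$.
\end{proof}

Note that a backward characteristic from a point of $\Omega$ stays strictly to the right of $Z$ down to time $t_0$, since $Z$ is rightmost.

Hypothesis~\ref{hyp:main} enters through the following description of $\bar u$.

\begin{lemma}\label{lem:structure}
Assume Hypothesis~\ref{hyp:main}. Fix $t_0>0$ and let $w=\bar u_x(\cdot,t_0)$. Then $w$ has compact support. For every $x_0$ there is an $r>0$ such that $w$ is bounded below on $(x_0-r,x_0)$, and on $(x_0,x_0+r)$ either
\begin{enumerate}
\item[(a)] $w$ is bounded below, or
\item[(b)] $w$ is negative and nondecreasing, and $w(x_0+)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
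The compact support is clear from \eqref{eq:slope}. The labels $\xi$ with $\bar X(\xi,t_0)=x_0$ form a compact interval $[\xi_-,\xi_+]$. The function $z=\min(v_0,0)$ is nondecreasing on a left neighborhood of $\xi_-$ and on a right neighborhood of $\xi_+$.

By \eqref{eq:slope}, $w\ge0$ where $v_0\ge0$ or $v_0<-2/t_0$. Where $-2/t_0<v_0<0$, it is a negative, increasing function of $v_0$. The labels with $v_0=-2/t_0$ are mapped to a null set.

If $z(\xi_--)\le-2/t_0$, then $w\ge0$ just to the left of $x_0$. Otherwise $z$ stays away from $-2/t_0$ just to the left of $\xi_-$, and $w$ is again bounded below. The same reasoning gives (a) if $z(\xi_++)\ne-2/t_0$. If $z(\xi_++)=-2/t_0$, then $-2/t_0<z<0$ just to the right of $\xi_+$, by the definition of $\xi_+$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:unique}
Assume Hypothesis~\ref{hyp:main}. Then $\nu=0$ and $u=\bar u$.
\end{lemma}

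\begin{proof}
By Lemma~\ref{lem:initial} there is a largest $t_0\in(0,T]$ such that $\nu$ vanishes for $t<t_0$. By Lemma~\ref{lem:identify}, $u=\bar u$ for $t\le t_0$. Suppose that $t_0<T$, and let $w=v(\cdot,t_0)$.

Call $x$ \emph{clear} if $\nu$ vanishes on $(x,\infty)\times(0,t_1)$ for some $t_1\in(t_0,T)$. Since $w$ has compact support, Lemmas~\ref{lem:invariant} and \ref{lem:ham} with $M=0$ show that all large $x$ are clear.

We claim that every $x$ is clear. Granting this, let $w=0$ on $(-\infty,-R)$. Choose $t_1>t_0$ such that $(t_1-t_0)\norm{u}_\infty<1$ and $\nu$ vanishes on $(-R-1,\infty)\times(0,t_1)$. By Lemma~\ref{lem:invariant}, $v\ge0$ for $x<-R-1$ and $t_0\le t<t_1$. Lemma~\ref{lem:ham}, with $y\to-\infty$, then shows that $\nu$ vanishes for $t<t_1$. This contradicts the choice of $t_0$.

To prove the claim, suppose that the infimum $x_0$ of the clear points is finite. Take $r$ from Lemma~\ref{lem:structure}. Choose $M>0$ with $w\ge-M$ on $(x_0-r,x_0)$, and in case (a) also on $(x_0,x_0+r)$. Choose $t_1\in(t_0,T)$ such that
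\begin{equation}\label{eq:t1}
 \begin{gathered}
 (t_1-t_0)\norm{u}_\infty<r/8,\qquad (t_1-t_0)M\le1,\\
 \nu=0\ \text{ on }(x_0+r/2,\infty)\times(0,t_1).
 \end{gathered}
\end{equation}
We shall show, after decreasing $t_1$ if necessary, that
\begin{equation}\label{eq:goal}
 v(\cdot,t)\ge-2M\ \text{ a.e.\ on }(x_0-r/2,x)
 \quad\text{if $(x,t)\in\supp\nu$ and $t<t_1$.}
\end{equation}
Lemma~\ref{lem:ham} with $y=x_0-r/4$ then shows that $x_0-r/8$ is clear, which is a contradiction.

In case (a), \eqref{eq:goal} follows from \eqref{eq:t1} and Lemma~\ref{lem:invariant}(3). Consider case (b), and take $w$ right-continuous on $(x_0,x_0+r)$. For $y$ in this interval, let $Y(y,\cdot)$ be the curve $\bar X(\xi,\cdot)$ through $(y,t_0)$, and let
\[
 t_b(y)=t_0-2/w(y)
\]
be its blow-up time. The function $t_b$ is nondecreasing and larger than $t_0$. By \eqref{eq:cons} and \eqref{eq:slope},
\begin{equation}\label{eq:Y}
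 Y_y(y,t)=\Big(\frac{t_b(y)-t}{t_b(y)-t_0}\Big)^2,\qquad
 \bar u_x(Y(y,t),t)=-\frac{2}{t_b(y)-t}.
\end{equation}
We may assume that $t_1<t_b(x_0+r/2)$.

\smallskip
\emph{Step 1: ahead of the blow-up.} Fix $y\in(x_0,x_0+r)$, and let $Z$ be the rightmost forward characteristic from $(y,t_0)$. Let $t_0<t_2<\min(t_1,t_b(y))$. If $(x,t)\in\supp\nu$ with $x>Z(t)$ and $t<t_2$, then by \eqref{eq:t1} the backward characteristics from $(Z(t),x)\times\{t\}$ arrive in $(y,x_0+r)$. There $w\ge w(y)$. Lemmas~\ref{lem:invariant}(3) and \ref{lem:ham} therefore show that $\nu$ vanishes to the right of $Z$ for $t<t_2$.

Let $y<y'<x_0+r$. By Lemma~\ref{lem:identify}, $Y(y',\cdot)$ is a characteristic of $u$ until time $t_2$ or until it first meets $Z$. By Lemma~\ref{lem:invariant}(2) with the constant $-w(y)$, the two curves cannot meet before $t_b(y)$. Hence $Z\le Y(y,\cdot)$, and for $t_0\le t<\min(t_1,t_b(y))$ we have
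\begin{equation}\label{eq:ahead}
 \begin{aligned}
 \nu&=0&&\text{for $x>Y(y,t)$,}\\
 u&=\bar u&&\text{for $x=Y(y',t)$, $\ y<y'<x_0+r$.}
 \end{aligned}
\end{equation}
Define the position of the blow-up at time $t\in[t_0,t_1)$ by
\[
 y_*(t)=\inf\{y>x_0:t_b(y)>t\},\qquad X_*(t)=\lim_{y\downarrow y_*(t)}Y(y,t).
\]
Then $y_*\le x_0+r/2$ and $X_*\le x_0+5r/8$. By \eqref{eq:ahead}, every $(x,t)\in\supp\nu$ with $t<t_1$ satisfies $x\le X_*(t)$.

\smallskip
\emph{Step 2: behind the blow-up.} It remains to show that $v(\cdot,t)\ge-2M$ a.e.\ on $I=(x_0-r/2,X_*(t))$. This is clear for $t=t_0$, so fix $t\in(t_0,t_1)$. For $x\in I$, let $\ell(x)\in(x_0-r,x_0+r)$ be the position at time $t_0$ of the rightmost backward characteristic from $(x,t)$. The function $\ell$ is nondecreasing. It suffices to consider points $x$ at which $\ell$ and $u(\cdot,t)$ have finite derivatives and $v(x,t)<0$.

For $x'>x$ close to $x$ we have $u(x',t)<u(x,t)$. By Lemma~\ref{lem:invariant}(1), the distance $d$ between the two backward characteristics satisfies
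\begin{equation}\label{eq:dist}
 x'-x\le d(s)\qquad\text{for $t_0\le s\le t$.}
\end{equation}
In particular $\ell(x')>\ell(x)$, so $\ell$ is injective on the set of points under consideration. Discarding countably many of them, we may assume that $y=\ell(x)$ is not $x_0$, not $y_*(t)$, and not a discontinuity of $t_b$.

If $y<x_0$, then Lemma~\ref{lem:invariant}(2) gives $v(x,t)\ge-2M$.

Suppose that $y>x_0$. Apply \eqref{eq:Y} and \eqref{eq:ahead} with labels increasing to $y$. They show that, before time $\min(t_1,t_b(y))$, the function $u$ equals $\bar u$ and is locally Lipschitz in $x$ near each curve $Y(y',\cdot)$ with $y\le y'<x_0+r$. Up to that time these curves are thus the only characteristics from the points $(y',t_0)$.

If $y>y_*(t)$, it follows that $x=Y(y,t)\ge X_*(t)$, contrary to $x\in I$. Hence $y<y_*(t)$, and $s=t_b(y)\le t$. With $y'=\ell(x')$, \eqref{eq:dist} and \eqref{eq:Y} give
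\[
 x'-x\le\int_y^{y'}\Big(\frac{t_b(z)-t_b(y)}{t_b(z)-t_0}\Big)^2dz=o(y'-y)=o(x'-x)
\]
as $x'\downarrow x$. This is absurd, so the case $y>x_0$ does not occur. This proves \eqref{eq:goal}, and with it the lemma.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
The set $\Gd$ of Definition~\ref{def:G} contains every $u_0$ that satisfies Hypothesis~\ref{hyp:main}, and it is a dense $G_\delta$ subset of $\En$. If $u_0\in\Gd$ and $u_n$ is as in Definition~\ref{def:G}, then
\[
 \partial_xu_n(\cdot,t)\to\bar u_x(\cdot,t)\quad\text{strongly in $L^2(\R)$}
\]
for every $t$ that is not a collapse time.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:compact} and \ref{lem:unique}, since $T$ is arbitrary. Data for which $v_0$ is a compactly supported step function satisfy Hypothesis~\ref{hyp:main}, so $\Gd$ is dense.

Let $\operatorname{dist}$ be a bounded metric for uniform convergence on compact subsets of $\R\times[0,\infty)$. Write $u[\eps,w_0]$ and $\bar u[w_0]$ for the dispersive and the conservative solution with data $w_0$. Convergence in $\En$ implies uniform convergence of $u_0$ and $F_0$. By \eqref{eq:cons} and the bound $\norm{\bar u_x}_2^2\le E$, the map $w_0\mapsto\bar u[w_0]$ is therefore continuous. Define
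\[
 \Phi(u_0)=\inf_{r>0}\ \sup\operatorname{dist}\big(u[\eps,w_0],\bar u[w_0]\big),
\]
where the supremum is over $0<\eps<\min(r,1)$ and smooth $w_0$ with $\norm{w_0-u_0}_\En<r$. Then $\Gd=\{\Phi=0\}$. The sets $\{\Phi<1/k\}$ are open, so $\Gd$ is a $G_\delta$ set.

Finally, let $u_0\in\Gd$. For every $t$, $\partial_xu_n(\cdot,t)$ converges weakly in $L^2$ to $\bar u_x(\cdot,t)$, and its squared norm tends to $E$. If $t$ is not a collapse time, then $\norm{\bar u_x(\cdot,t)}_2^2=E$ by \eqref{eq:slope}, and the convergence is strong.
\end{proof}

\begin{remark}\label{rem:rough}
The smoothing of the data can be removed. Fix $\eps$, and let smooth data tend to $u_0\in\En$. By \eqref{eq:apriori} the slopes are bounded in $L^2(0,T;H^1_\loc)$, and hence precompact in $L^2_\loc$ by the result of \cite{Simon} quoted above. A subsequence of the solutions thus converges, uniformly on compact sets, to a distributional solution $U_\eps$ of
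\[
 (u_t+uu_x)_x+\eps u_{xxxx}=\tfrac12u_x^2
\]
with data $u_0$ and energy at most $E$. If $u_0\in\Gd$, a diagonal argument shows that $U_\eps\to\bar u$ as $\eps\to0$, in both senses of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Since the energy is constant, other choices of the constant of integration in \eqref{eq:disp} amount to an accelerated frame of reference. Up to such a change of frame, the reflection $u(x)\mapsto-u(-x)$ reverses the sign of $\eps$. For $\eps\uparrow0$ the theorem therefore holds with ``nonincreasing'' in Hypothesis~\ref{hyp:main}. Piecewise linear data are covered for both signs.
\end{remark}

\section{Examples}\label{sec:examples}

We discuss two ramps. The first satisfies Hypothesis~\ref{hyp:main} and the second does not.

Let $v_0=-1$ on $(0,1)$ and $v_0=0$ elsewhere. Then
\[
 \bar u_x(x,t)=\frac{2}{t-2}\quad\text{for $0<x<(1-t/2)^2$},
\]
and $\bar u_x=0$ elsewhere. The ramp collapses at $t=2$, after which the dissipative solution is constant. By Theorem~\ref{thm:main}, the slopes of the dispersive solutions converge to $\bar u_x$ in $L^2(\R)$ for every $t\neq2$. The ramp thus reopens with all its energy, and the zero-dispersion limit differs from the zero-viscosity limit. This answers the question raised in \cite{HZ2}.

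Next, consider the concave ramp
\begin{equation}\label{eq:concave}
 v_0=-2(1-x)^{-1/3}\quad\text{on $(-7,0)$},\qquad v_0=0\quad\text{elsewhere}.
\end{equation}
Here $E=12$. The blow-up starts at $t=1$ and travels to the left.

\begin{lemma}\label{lem:fan}
For the data \eqref{eq:concave} and $T=4/3$ there is a relaxed solution with $\nu\neq0$, for which $u$ is not a weak solution of \eqref{eq:HS}.
\end{lemma}

\begin{proof}
Use the variables
\[
 s=t-1,\qquad z=x-3t^2+9t,\qquad U=u-6t+9,\qquad K=12-F,
\]
in which \eqref{eq:limit} becomes
\begin{equation}\label{eq:frame}
 U_s+UU_z=-\tfrac12K,\qquad K_s+UK_z=-3\nu .
\end{equation}
The conservative solution has $U=K=0$ for $z>0$. On the ramp it is given by
\[
 z=-\lambda^3+3\lambda^2s-3\lambda s^2,\qquad U=3\lambda^2-6\lambda s,\qquad K=12\lambda,
 \qquad0\le\lambda\le1,
\]
and to the left of the ramp $U=3-6s$ and $K=12$. We keep this solution, with $\nu=0$, except in the region $0<s<1/3$, $-9s^3<z<0$. There we set
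\[
 U=-\frac zs,\qquad K=-\frac{4z}{s^2},\qquad \nu=-\frac{4z}{s^3}.
\]
The curve $z=-9s^3$ corresponds to $\lambda=3s$, and on it both definitions give $U=9s^2$ and $K=36s$. So $U$ and $K$ are continuous, and \eqref{eq:frame} is verified by substitution. In the new region $\mu=4/s^2=4U_z^2$. Hence $\mu\ge v^2$, while \eqref{eq:HS} fails.

It remains to check \eqref{eq:hamineq}. The measure $\mu(t)$ has no atoms, and for $s>0$ we have $\abs v\le1/s$ and $\int\nu\,dz=162s^3$. Letting $\eta\to0$ in \eqref{eq:tested}, we see that \eqref{eq:hamineq} is equivalent to
\begin{equation}\label{eq:check}
 \iint(\test_t+u\test_x-3v\test)\,d\nu\ge0 .
\end{equation}
Let $\kappa=16z^2/(3s^4)$ in the new region and $\kappa=0$ elsewhere. Then
\[
 \nu_s+(U\nu)_z+3U_z\nu=3\kappa_z
\]
in the sense of distributions. Indeed, both sides equal $32z/s^4$ in the region, $\nu$ and $\kappa$ vanish at $z=0$, and the jump condition at $z=-9s^3$ reads $(U+27s^2)\nu=1296s^2=3\kappa$. The left-hand side of \eqref{eq:check} therefore equals $3\iint\test_x\kappa\,dx\,dt\ge0$.
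\end{proof}

Thus Lemma~\ref{lem:unique} is false without the monotonicity in Hypothesis~\ref{hyp:main}. Formally, the solution in Lemma~\ref{lem:fan} describes a train of short waves that is emitted at the first blow-up and runs to the left, where it is amplified by the compression. We have not shown that it arises as a limit of solutions of \eqref{eq:disp}. Whether the data \eqref{eq:concave} belong to $\Gd$ remains open.

\end{document}
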